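\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vep}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\mf}{\mathfrak}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\HVI}{H_{\rm VI}}

\title{A short derivation of the coupled Painlev\'e VI system from Drinfeld-Sokolov hierarchies of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fuji and Suzuki obtained a coupled Painlev\'e VI system from the Drinfeld-Sokolov hierarchies for the partitions $(3,3)$ and $(2,2,1)$.
We give one short proof for both.
Each similarity reduction is a periodic chain with three sites, and its Hamiltonian is found by a summation by parts.
\end{abstract}

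\section{Introduction}

The Fuji-Suzuki system is the fourth order Hamiltonian system
\begin{equation}\label{Eq:CP6}
	\frac{dq_i}{dt}=\frac{\partial H_c}{\partial p_i},\quad
	\frac{dp_i}{dt}=-\frac{\partial H_c}{\partial q_i}\quad(i=1,2),
\end{equation}
where $\alpha_0+\cdots+\alpha_5=1$ and
\[\begin{split}
	t(t-1)H_c&=\HVI(q_1,p_1;\alpha_2,\alpha_0+\alpha_4,\alpha_3+\alpha_5-\eta,\eta\alpha_1)\\
	&\quad+\HVI(q_2,p_2;\alpha_0+\alpha_2,\alpha_4,\alpha_1+\alpha_3-\eta,\eta\alpha_5)\\
	&\quad+(q_1-t)(q_2-1)\{(q_1p_1+\alpha_1)p_2+p_1(q_2p_2+\alpha_5)\},\\
	\HVI(q,p;a,b,c,d)&=q(q-1)(q-t)p^2-\{(a-1)q(q-1)\\
	&\quad+bq(q-t)+c(q-1)(q-t)\}p+dq.
\end{split}\]
The main result of \cite{FS} is that two Drinfeld-Sokolov hierarchies \cite{DS,GHM}, attached to the partitions $(3,3)$ and $(2,2,1)$, reduce to this system together with explicit Pfaffian equations for the remaining unknowns.
Three other partitions give previously known systems; {\it see Table 1}.

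\begin{table}[h]
\[\begin{array}{cccc}\hline
	\text{Partition}&\text{Painlev\'e system}&\text{Theorem in \cite{FS}}&\text{Theorem below}\\\hline
	(3,3)&\eqref{Eq:CP6}&5.1&\ref{Thm:33}\\
	(2,2,1)&\eqref{Eq:CP6}&5.2&\ref{Thm:221}\\\hline
	(2,2)&P_{\rm VI}&6.1&\ref{Thm:22}\\
	(3,1)&\text{type }A_4^{(1)}&6.2&\ref{Thm:31}\\
	(4,1)&\text{type }A_5^{(1)}&6.3&\ref{Thm:41}\\\hline
\end{array}\]
\caption{Partitions and the systems derived from them}
\end{table}

In \cite{FS} the Lax pair of each case is expanded in the Chevalley basis, and the passage to Hamiltonian form is not displayed.
Suzuki \cite{Su1} extended that calculation to $(n+1,n+1)$, using a Poisson bracket on the coefficients, and stated the result for $(n,n,1)$ separately.
In \cite{Su2} he treats all partitions with equal parts by a Lie-Poisson bracket, which is then transported to canonical coordinates.
The system \eqref{Eq:CP6} also arises from the UC hierarchy \cite{T} and from a Fuchsian system \cite{Sak}; the latter is related to the hierarchy by a Laplace transformation \cite{SF}.

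Our proof needs only products of $2\times2$ matrices.
Each diagonal $2\times2$ block of the Lax pair is a site of a periodic chain.
For $(2,2,1)$, the $1\times1$ block turns out to be one more site, so no second Hamiltonian has to be computed, and one sees why the two partitions give the same system.
The coupled form of the Hamiltonian comes from expanding a single product $(x_j-1)(x_k-\tau)$.
No Poisson structure or isomonodromy theory is used, and the parameters need not be generic.

\begin{rem}\rm
Several ingredients are due to others.
The gauge transformation by the degree zero part of $W$ appears in \cite{Su2}; see also \cite{GHM}.
Our function $K$ is, up to normalization, the symmetric form of the Hamiltonian in \cite[Appendix B]{Su1}, and the elimination of one pair of variables follows \cite{Su1}.
Our summation by parts is a scalar counterpart of an index shift in \cite[Section 4.1]{Su2}.
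We have not found elsewhere the treatment of the $1\times1$ block or the calculation \eqref{Eq:Green}.
\end{rem}

\begin{rem}\rm
We refer to the arXiv text of \cite{FS} and correct four of its formulas.
In its Section 5.2, $\eta$ must be as in \eqref{Eq:Par221} below; this is also the value implied by its Appendix A.4.
In its Section 6.1, $\alpha_2$ lacks a factor $1/2$.
The last argument of $H_{\rm V}$ must be $\alpha_1+\alpha_3+\alpha_5$, as in \cite{Su1}.
In the Pfaffian equation of its Theorem 6.3, the terms containing $t$ or $\alpha_i$ on the right have the wrong sign.
\end{rem}

Section \ref{Sec:DS} puts the similarity reduction in block form, and Section \ref{Sec:Chain} finds the Hamiltonian of a chain.
Section \ref{Sec:CP6} completes the proof of the main result.
Section \ref{Sec:Others}, which that proof does not use, covers the rest of Table 1.

\section{Drinfeld-Sokolov hierarchy}\label{Sec:DS}

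We work with matrices of Laurent series in $z^{-1}$, and write $E_{ij}$ for the matrix units.
The center of the affine Lie algebra does not affect the statements and is dropped.
Let $\mf b_+$ consist of the traceless polynomials in $z$ with upper triangular constant term.
Let $N_-$ consist of the power series in $z^{-1}$ of determinant $1$ with lower unitriangular constant term.

The operator $\vartheta=Nz\frac{d}{dz}+\mathrm{ad}\,h$, with $h=\diag(h_i)$, gives $z^lE_{ij}$ the degree $Nl+h_i-h_j$.
The data for the partition $(n,n)$ are $N=n$, $\delta=1$ and
\[\begin{split}
	&\Lambda_1=\sum_{j=1}^{n-1}E_{2j-1,2j+1}+zE_{2n-1,1},\quad
	\Lambda_2=\sum_{j=1}^{n-1}E_{2j,2j+2}+zE_{2n,2},\\
	&h=\tfrac12\diag(n-1,n-1,n-3,n-3,\ldots,1-n,1-n),\\
	&\rho=\rho_1\diag(1,-1,\ldots,1,-1).
\end{split}\]
For $(2,2,1)$ they are $N=4$, $\delta=2$ and
\[\begin{split}
	&\Lambda_1=E_{14}+zE_{41},\quad\Lambda_2=E_{25}+zE_{52},\quad h=\diag(1,1,0,-1,-1),\\
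	&\rho=\diag(\rho_1,-\rho_2,2\rho_2-2\rho_1,\rho_1,-\rho_2).
\end{split}\]
Here $\rho_1,\rho_2$ are constants and $\delta=\deg\Lambda_1=\deg\Lambda_2$.

Write $s$ for the time $t_{1,1}$ of \cite{FS}, a prime for $d/ds$, and put $\Gamma=\delta(s\Lambda_1+\Lambda_2)$.
A solution of the {\it similarity reduction} is an $N_-$-valued function $W(s)$ such that
\begin{equation}\label{Eq:SR}
	M=\vartheta(W)W^{-1}+W(\rho+\Gamma)W^{-1},\quad B=W'W^{-1}+W\Lambda_1W^{-1}
\end{equation}
take values in $\mf b_+$.
We work locally, where $s\neq0$ and the denominators below do not vanish.
The operators $\vartheta-\rho-\Gamma$ and $d/ds-\Lambda_1$ commute.
Conjugating them by $W$ gives
\begin{equation}\label{Eq:ZC}
	M'=\vartheta(B)+[B,M].
\end{equation}
In particular the diagonal of $M|_{z=0}$ is constant.
We write it as $(\kappa_1-\kappa_0,\kappa_2-\kappa_1,\ldots,\kappa_0-\kappa_l)$, where $l+1$ is the size of the matrices.

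Group the indices into {\it blocks} on which $h$ is constant.
The degrees occurring in $\mf b_+$ are nonnegative, those in $N_-$ are nonpositive, and degree zero means constant and block diagonal.
In a homogeneous matrix the power of $z$ in each block is determined, so we omit it.
The nonzero blocks of $S=\Lambda_1+\Lambda_2$ are identity matrices, joining each block of size two to the next such block in cyclic order.
Thus $\Lambda_1=PS$ and $\Gamma=\delta TS$, where
\[
	P=\diag(1,0),\quad T=\diag(s,1)
\]
act on every block of size two.

Let $g$ be the degree zero part of $W$, and put
\[
	\wh W=g^{-1}W=1+\wh W^{(-1)}+\cdots,\quad\wh M=g^{-1}Mg,\quad\wh B=g^{-1}Bg-g^{-1}g',
\]
where superscripts denote degrees.
Then $\wh M,\wh B$ again satisfy \eqref{Eq:ZC}, and
\begin{equation}\label{Eq:Hat}
	\wh M\wh W=\vartheta(\wh W)+\wh W(\rho+\Gamma),\quad\wh B\wh W=\wh W'+\wh W\Lambda_1.
\end{equation}
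Let $A_k$ and $C_k$ be the diagonal blocks of $A=\wh M^{(0)}$ and $C=\wh B^{(0)}$.
If the block $k$ is $\{i,i+1\}$, we write the corresponding blocks of $g$ and $M^{(0)}$ as
\[
	g_k=\begin{bmatrix}1&0\\-\omega_k&1\end{bmatrix},\quad
	U_k=\begin{bmatrix}\lambda_k&\psi_k\\0&\mu_k\end{bmatrix}.
\]
The constants $\lambda_k,\mu_k$ are differences of the $\kappa$'s.
The functions $\omega_k,\psi_k$ are called $w_i,\varphi_i$ in \cite{FS}, and we use those names in the theorems.

\begin{lem}\label{Lem:Block}
Suppose that a block $k$ of size two satisfies
\begin{equation}\label{Eq:Site}
	A_k=\rho+V_kT-TV_{k+1},\quad\delta C_k=V_kP-PV_{k+1}
\end{equation}
for some matrices $V_j=\begin{bmatrix}e_j&b_j\\c_j&*\end{bmatrix}$ $(j=k,k+1)$.
Then
\begin{align}
	&\begin{aligned}
	&s(e_k-e_{k+1})=\lambda_k-\rho_1-\omega_k\psi_k,\quad b_k-sb_{k+1}=\psi_k,\\
	&c_{k+1}-sc_k=\omega_k(\omega_k\psi_k+\mu_k-\lambda_k),
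	\end{aligned}\label{Eq:Jump}\\
	&\delta s\,\omega_k'=sc_k+(\rho_1-\lambda_k)\omega_k+b_k\omega_k^2,\label{Eq:Ric}\\
	&\delta s\,\psi_k'=(\lambda_k-\rho_1-\omega_k\psi_k)\psi_k-(2\omega_k\psi_k+\mu_k-\lambda_k)sb_{k+1}.\label{Eq:Mom}
\end{align}
\end{lem}

\begin{proof}
Omitting the index $k$ on $\omega,\psi,\lambda,\mu$, we have
\[
	A_k=g_k^{-1}U_kg_k=\begin{bmatrix}\lambda-\omega\psi&\psi\\-\omega(\omega\psi+\mu-\lambda)&\mu+\omega\psi\end{bmatrix}.
\]
Comparison with \eqref{Eq:Site} gives \eqref{Eq:Jump}.
Next, if $C_k=\begin{bmatrix}C_{11}&C_{12}\\C_{21}&0\end{bmatrix}$, the corresponding block of $B^{(0)}$ is
\[
	g_kC_kg_k^{-1}+g_k'g_k^{-1}=\begin{bmatrix}C_{11}+\omega C_{12}&C_{12}\\C_{21}-\omega C_{11}-\omega^2C_{12}-\omega'&-\omega C_{12}\end{bmatrix}.
\]
It is upper triangular, and by \eqref{Eq:ZC} its commutator with $U_k$ is $U_k'$.
Hence
\begin{equation}\label{Eq:Flow}
	\omega'=C_{21}-\omega C_{11}-\omega^2C_{12},\quad
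	\psi'=(C_{11}+2\omega C_{12})\psi+(\mu-\lambda)C_{12}.
\end{equation}
Now insert $\delta C_k=\begin{bmatrix}e_k-e_{k+1}&-b_{k+1}\\c_k&0\end{bmatrix}$ and use \eqref{Eq:Jump}.
\end{proof}

\section{Periodic chain}\label{Sec:Chain}

Number the blocks $0,\ldots,m-1$ in cyclic order, and let $n=N/\delta$ be the number of those of size two.
We say that they form a {\it chain} if there are matrices $V_0,\ldots,V_{m-1}$, $V_m=V_0$, for which every block of size two satisfies \eqref{Eq:Site}.
A block of size one is allowed at $k=0$.
For it we require functions $\omega_0,\psi_0$ and constants $\lambda_0,\mu_0$ satisfying \eqref{Eq:Ric} and
\begin{equation}\label{Eq:Jump0}\begin{split}
	&s(e_0-e_1)=-\omega_0\psi_0,\quad b_0-b_1=\psi_0,\\
	&s(c_1-c_0)=\omega_0(\omega_0\psi_0+\mu_0-\lambda_0).
\end{split}\end{equation}

We first scale away the factors $s$.
Let $\nu_k$ be the number of blocks of size two among $0,\ldots,k-1$.
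Put $\sigma_k=s^{\nu_k}\omega_0$ and
\[\begin{split}
	&x_k=\frac{\omega_k}{\sigma_k},\quad y_k=\frac{\sigma_k\psi_k}{N},\quad
	u_k=\frac{\sigma_kb_k}{N},\quad v_k=\frac{sc_k}{N\sigma_k},\quad\tau=s^{-n},\\
	&a_k=\frac{\mu_k-\lambda_k}{N},\quad\vep_k=\frac{\lambda_k-\rho_1+\delta\nu_k}{N},\quad r_k=x_ky_k+a_k.
\end{split}\]
With sums over the blocks of size two, set $\eta=\sum(\rho_1-\lambda_k)/N$, so that
\begin{equation}\label{Eq:Eps}
	\textstyle\sum\vep_k=\frac12(n-1)-\eta.
\end{equation}
From now on, unmarked sums run over $0,\ldots,m-1$.

The equations for $e_k$ in \eqref{Eq:Jump} and \eqref{Eq:Jump0} telescope, and those for $b_k,c_k$ take the same form for both sizes of block:
\begin{equation}\label{Eq:Rec}\begin{split}
	&x_0=1,\quad\textstyle\sum x_ky_k=-\eta,\\
	&u_{k+1}=u_k-y_k,\quad v_{k+1}=v_k+x_kr_k,\quad u_0=\tau u_m,\quad v_m=\tau v_0.
\end{split}\end{equation}
Therefore the $u_k,v_k$ are polynomials in $x,y$, determined by
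\begin{equation}\label{Eq:uv}
	(\tau-1)u_k=\sum_{j<k}y_j+\tau\sum_{j\geq k}y_j,\quad(\tau-1)v_0=\sum x_jr_j.
\end{equation}
Let $D=\tau\frac{d}{d\tau}=-\frac{\delta s}{N}\frac{d}{ds}$ and $L=D\log\omega_0$.
Then \eqref{Eq:Ric} and \eqref{Eq:Mom} read
\begin{equation}\label{Eq:Chain}\begin{aligned}
	Dx_k&=(\vep_k-L)x_k-v_k-x_k^2u_k&&(k\geq0),\\
	Dy_k&=(L-\vep_k+x_ky_k)y_k+(2x_ky_k+a_k)u_{k+1}&&(k\geq1).
\end{aligned}\end{equation}
We shall not need an equation for $y_0$.
Put $\bar a=\sum a_k$ and $\beta_k=\vep_k-\vep_0-\sum_{j<k}a_j$.

\begin{prop}\label{Prop:Ham}
For a chain, $x_k,y_k$ $(1\leq k<m)$ satisfy Hamilton's equations in the time $\tau$ with
\begin{equation}\label{Eq:Ham}\begin{split}
	\tau(\tau-1)H&=\sum_{k\geq1}\HVI(x_k,y_k;1-\bar a-\beta_k,\beta_k,\bar a-a_k-\eta,\eta a_k)\\
	&\quad+\sum_{1\leq j<k}(x_j-1)(x_k-\tau)(r_jy_k+y_jr_k),
\end{split}\end{equation}
where $\HVI$ is taken at the time $\tau$.
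Moreover,
\begin{equation}\label{Eq:Pf}\begin{split}
	\tau(\tau-1)\frac{d}{d\tau}\log\omega_0&=-\sum_{k\geq1}\{(x_k-1)(x_k-\tau)y_k+a_kx_k\}\\
	&\quad+(\eta+\vep_0)\tau+\eta-\vep_0-a_0.
\end{split}\end{equation}
\end{prop}

\begin{proof}
Since $Dx_0=0$, we have $L=\vep_0-v_0-u_0$.
Inserting \eqref{Eq:uv} and
\begin{equation}\label{Eq:Sub}
	x_0=1,\quad y_0=-\eta-\sum_{k\geq1}x_ky_k
\end{equation}
gives \eqref{Eq:Pf}.

Regard all $x_k,y_k$ as independent for the moment, and let
\[
	K=\sum\left(\vep_kx_ky_k-\tfrac12x_k^2y_k^2-x_kr_ku_{k+1}\right).
\]
At fixed $\tau$ we have $v_m\,du_m=v_0\,du_0$, so summation by parts gives
\[
	\sum x_kr_k\,du_{k+1}=\sum(v_{k+1}-v_k)\,du_{k+1}=\sum v_k\,dy_k.
\]
Hence \eqref{Eq:Chain} says that
\[
	Dx_k=\frac{\partial K}{\partial y_k}-Lx_k,\quad Dy_k=-\frac{\partial K}{\partial x_k}+Ly_k,\quad L=\frac{\partial K}{\partial y_0}.
\]
By the chain rule, these are Hamilton's equations for $K/\tau$ after the substitution \eqref{Eq:Sub}.

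It remains to identify $K$.
Write $\equiv$ for equality under \eqref{Eq:Sub} up to a function of $\tau$.
Define a symmetric matrix by $G_{jk}=(x_j-1)(x_k-\tau)$ for $j\leq k$; its row and column $0$ vanish.
Explicitly,
\[
	G_{jk}=x_jx_k+\tau-\begin{cases}x_k+\tau x_j&(j\leq k),\\\tau x_k+x_j&(j>k).\end{cases}
\]
Multiply by $y_jr_k$ and sum.
Since $\sum x_jy_j=-\eta$ and $\sum r_k=\bar a-\eta$, formula \eqref{Eq:uv} gives
\begin{equation}\label{Eq:Green}\begin{split}
	\sum_{j,k}G_{jk}y_jr_k&\equiv-\eta\sum x_kr_k+\tau(\bar a-\eta)\sum y_k\\
	&\quad-(\tau-1)\sum x_kr_ku_{k+1}-(\tau-1)\sum_{j\leq k}x_jy_jr_k.
\end{split}\end{equation}
The last sum is $\equiv\frac12\sum x_j^2y_j^2+\sum(a_j+\cdots+a_{m-1})x_jy_j$, and
$\vep_j+a_j+\cdots+a_{m-1}=\beta_j+\vep_0+\bar a$.
Multiples of $\sum x_ky_k$ may be added freely, so
\[\begin{split}
	(\tau-1)K&\equiv\sum_{j,k}G_{jk}y_jr_k\\
	&\quad+\sum\left[\{\eta x_k(x_k-1)+\tau(\bar a-\eta)(x_k-1)+(\tau-1)\beta_kx_k\}y_k+\eta a_kx_k\right].
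\end{split}\]
The bracket is constant for $k=0$.
For $k\geq1$, adding $G_{kk}y_kr_k$ to it gives the $k$-th $\HVI$ in \eqref{Eq:Ham}, because the expression in braces equals
\[
	(\bar a+\beta_k)x_k(x_k-1)-\beta_kx_k(x_k-\tau)-(\bar a-\eta)(x_k-1)(x_k-\tau).
\]
The terms with $j\neq k$ give the second line of \eqref{Eq:Ham}.
\end{proof}

We also need this result in the variables
\begin{equation}\label{Eq:Inv}
	t=1/\tau,\quad q_k=tx_k,\quad p_k=y_k/t.
\end{equation}
Their Hamiltonian, multiplied by $t(t-1)$, is $t\cdot\tau(\tau-1)H+(t-1)\sum_{k\geq1}q_kp_k$.
Since
\[
	t\,\HVI(x,y;a,b,c,d)\big|_{\tau}+(t-1)qp=\HVI(q,p;b,a,c,d)\big|_t,
\]
it is obtained from \eqref{Eq:Ham} by exchanging the first two parameters of each $\HVI$ and replacing $(x_j-1)(x_k-\tau)$ by $(q_j-t)(q_k-1)$.
Equation \eqref{Eq:Pf} becomes
\begin{equation}\label{Eq:PfInv}\begin{split}
	t(t-1)\frac{d}{dt}\log\omega_0&=-\sum_{k\geq1}\{(q_k-1)(q_k-t)p_k+a_kq_k\}\\
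	&\quad+(\eta-\vep_0-a_0)t+\eta+\vep_0.
\end{split}\end{equation}

\section{Derivation of coupled $P_{\rm VI}$}\label{Sec:CP6}

It is now enough to exhibit a chain in each case and to read off its constants.

\subsection{For the partition $(3,3)$}

For any partition $(n,n)$, the degree zero part of \eqref{Eq:Hat} is
\[
	A=\rho+[\wh W^{(-1)},TS],\quad C=[\wh W^{(-1)},PS].
\]
This is \eqref{Eq:Site}, where $V_k$ is the $(k,k-1)$ block of $\wh W^{(-1)}$.
So we have a chain with $m=n$, and Proposition \ref{Prop:Ham} gives the system of \cite{Su1} for every $n\geq2$.

For $n=3$, let the blocks $0,1,2$ be $\{3,4\},\{5,6\},\{1,2\}$.
Then $t=\tau$, $(q_1,p_1)=(x_2,y_2)$ and $(q_2,p_2)=(x_1,y_1)$ are the variables of \cite{FS}:
\[
	q_1=\frac{w_1}{s^2w_3},\quad p_1=\frac{s^2w_3\varphi_1}{3},\quad
	q_2=\frac{w_5}{sw_3},\quad p_2=\frac{sw_3\varphi_5}{3},\quad t=\frac1{s^3}.
\]
With indices modulo $6$, set
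\[
	3\alpha_i=\kappa_{i-1}-2\kappa_i+\kappa_{i+1}+\begin{cases}1&(i\text{ even}),\\0&(i\text{ odd}).\end{cases}
\]
The constants of the chain are
\[\begin{split}
	&(a_0,a_1,a_2)=(\alpha_3,\alpha_5,\alpha_1),\quad\beta_1=\alpha_4,\quad\beta_2=\alpha_0+\alpha_4,\\
	&\eta=\rho_1+\tfrac12(\alpha_1+\alpha_3+\alpha_5),
\end{split}\]
and \eqref{Eq:Eps} gives $3\vep_0=\alpha_1+\alpha_2-\alpha_3-\alpha_4-\eta$.
With these values, Proposition \ref{Prop:Ham} is the following statement.

\begin{thm}\label{Thm:33}
For every solution of the similarity reduction for $(3,3)$, the variables $q_i,p_i$ satisfy \eqref{Eq:CP6}, and
\[\begin{split}
	t(t-1)\frac{d}{dt}\log w_3&=-\sum_{i=1}^2(q_i-1)(q_i-t)p_i-\alpha_1q_1-\alpha_5q_2\\
	&\quad+\tfrac13(\alpha_1+\alpha_2-\alpha_3-\alpha_4+2\eta)t\\
	&\quad-\tfrac13(\alpha_1+\alpha_2+2\alpha_3-\alpha_4-4\eta).
\end{split}\]
\end{thm}

\subsection{For the partition $(2,2,1)$}

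Let the blocks $0,1,2$ be $\{3\},\{4,5\},\{1,2\}$.
The matrix $\wh W^{(-1)}$ consists of a row $\frac12\xi$ in position $(0,2)$ and a column $\zeta$ in position $(1,0)$.
The matrix $\wh W^{(-2)}$ consists of blocks $\frac12V_1$ in position $(1,2)$ and $\frac12V_2$ in position $(2,1)$.
In degrees one and zero, \eqref{Eq:Hat} reads
\[\begin{aligned}
	\wh M^{(1)}&=2[\wh W^{(-1)},TS],&A&=\rho+2[\wh W^{(-2)},TS]-\wh M^{(1)}\wh W^{(-1)},\\
	\wh B^{(1)}&=[\wh W^{(-1)},PS],&C&=[\wh W^{(-2)},PS]-\wh B^{(1)}\wh W^{(-1)}.
\end{aligned}\]
The $(0,1)$ and $(2,0)$ blocks of $\wh M^{(1)}$ are $\ell=\xi T$ and $-2T\zeta$.
Those of $\wh B^{(1)}$ are $\ell P/(2s)$ and $-P\zeta$.
It follows that \eqref{Eq:Site} holds for $k=1,2$, with
\[
	V_3=V_0=V_1-\zeta\xi,
\]
and that $A_0=2\rho_2-2\rho_1-\ell\zeta$ and $2sC_0=-\ell_1\zeta_1$.
Note that $A_0=\kappa_3-\kappa_2$ is constant.
The entries of $\ell$ are $\ell_1=M_{34}-w_4M_{35}$ and $\ell_2=M_{35}$; they are called $\varphi_3$ and $\varphi_{3,4}$ in \cite[Appendix A.4]{FS}.

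We claim that the block $0$ is a site of the chain, with
\[
	\omega_0=-\ell_1/\ell_2,\quad\psi_0=-\zeta_1\ell_2,\quad\lambda_0=2\rho_2-2\rho_1-1,\quad\mu_0=A_0-1.
\]
Indeed, $\omega_0\psi_0=\ell_1\zeta_1$ and $\mu_0-\lambda_0=-\ell\zeta$, so three entries of $V_1-V_0=\zeta\ell T^{-1}$ give \eqref{Eq:Jump0}.
To get \eqref{Eq:Ric}, take the $(0,1)$ block of \eqref{Eq:ZC} for $\wh M,\wh B$ in degree one:
\[\begin{split}
	2s\ell'&=(1-A_0)\ell P+\ell(PA_1-2sC_1)+2sC_0\ell\\
	&=\ell\begin{bmatrix}\rho_1-\mu_0&b_1\\-sc_1&0\end{bmatrix}-\omega_0\psi_0\,\ell.
\end{split}\]
The second equality uses \eqref{Eq:Site}.
By \eqref{Eq:Jump0}, we obtain
\begin{align}
	2s\,\omega_0'&=sc_1+(\rho_1-\mu_0)\omega_0+b_1\omega_0^2=sc_0+(\rho_1-\lambda_0)\omega_0+b_0\omega_0^2,\notag\\
	2s\,\ell_2'/\ell_2&=-\omega_0(b_1+\psi_0)=-\omega_0b_0=-4u_0.\label{Eq:Ell}
\end{align}
The first line is \eqref{Eq:Ric}, and the claim is proved.

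The variables \eqref{Eq:Inv} of this chain are those of \cite{FS}, namely $t=s^2$ and
\[
	q_1=-\frac{s^2\varphi_{3,4}w_4}{\varphi_3},\quad p_1=-\frac{\varphi_3\varphi_4}{4s^2\varphi_{3,4}},\quad
	q_2=-\frac{s\varphi_{3,4}w_1}{\varphi_3},\quad p_2=-\frac{\varphi_3\varphi_1}{4s\varphi_{3,4}}.
\]
Set
\begin{equation}\label{Eq:Par221}\begin{aligned}
	4\alpha_0&=2-2\kappa_0+\kappa_1+\kappa_4,&4\alpha_1&=\kappa_0+\kappa_3-2\kappa_4,\\
	4\alpha_2&=1+\kappa_2-2\kappa_3+\kappa_4,&4\alpha_3&=\kappa_3-\kappa_2+2\rho_1-2\rho_2,\\
	4\alpha_4&=1+\kappa_1-\kappa_2-2\rho_1+2\rho_2,&4\alpha_5&=\kappa_0-2\kappa_1+\kappa_2,\\
	4\eta&=\kappa_0-\kappa_1+\kappa_3-\kappa_4+2\rho_1.
\end{aligned}\end{equation}
This $\eta$ is the one of Section \ref{Sec:Chain}, and
\[
	(a_0,a_1,a_2)=(\alpha_3,\alpha_1,\alpha_5),\quad\beta_1=\alpha_2,\quad\beta_2=\alpha_0+\alpha_2.
\]
So the Hamiltonian in the variables \eqref{Eq:Inv} is $H_c$.
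By \eqref{Eq:Ell} and \eqref{Eq:uv},
\[
	t(t-1)\frac{d}{dt}\log\varphi_{3,4}=(1-t)u_0=\sum y_k=-\eta-\sum_{i=1}^2(q_i-t)p_i.
\]
Adding \eqref{Eq:PfInv} gives the equation for $\varphi_3=-\omega_0\varphi_{3,4}$, where, by \eqref{Eq:Eps},
\[
	4\vep_0=-(1+2\alpha_2+2\alpha_3-2\alpha_4-2\alpha_5+2\eta).
\]
We have proved the following.

\begin{thm}\label{Thm:221}
For every solution of the similarity reduction for $(2,2,1)$, the variables $q_i,p_i$ satisfy \eqref{Eq:CP6}, and
\[\begin{split}
	t(t-1)\frac{d}{dt}\log\varphi_3&=-\sum_{i=1}^2q_i(q_i-t)p_i-\alpha_1q_1-\alpha_5q_2\\
	&\quad+\tfrac14(1+2\alpha_2-2\alpha_3-2\alpha_4-2\alpha_5+6\eta)t\\
	&\quad-\tfrac14(1+2\alpha_2+2\alpha_3-2\alpha_4-2\alpha_5+2\eta),\\
	t(t-1)\frac{d}{dt}\log\varphi_{3,4}&=-(q_1-t)p_1-(q_2-t)p_2-\eta.
\end{split}\]
\end{thm}

\section{Derivation of other systems}\label{Sec:Others}

The partition $(2,2)$ is another case of Proposition \ref{Prop:Ham}.
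The other two lead to Noumi-Yamada systems \cite{NY}, and we verify them directly.

\subsection{For the partition $(2,2)$}

Take $\{1,2\},\{3,4\}$ as the blocks $0,1$.
The variables \eqref{Eq:Inv} are $t=s^2$, $q=sw_3/w_1$ and $p=w_1\varphi_3/(2s)$.
Set
\[\begin{split}
	&2\alpha_0=1+\kappa_1-2\kappa_2+\kappa_3,\quad2\alpha_1=\kappa_3-\kappa_1+2\rho_1,\quad2\alpha_2=\kappa_0+\kappa_2-2\kappa_3,\\
	&2\alpha_3=1-2\kappa_0+\kappa_1+\kappa_3,\quad2\alpha_4=\kappa_3-\kappa_1-2\rho_1.
\end{split}\]
Then $\eta=\alpha_1+\alpha_2$, $a_0=\eta+\alpha_4$, $a_1=\alpha_2$, $\beta_1=\alpha_0$ and $2\vep_0=\alpha_3-\alpha_1-\frac12$.
Proposition \ref{Prop:Ham} and \eqref{Eq:PfInv} give the next result.

\begin{thm}\label{Thm:22}
The pair $q,p$ satisfies Hamilton's equations with $t(t-1)H=\HVI(q,p;\alpha_0,\alpha_3,\alpha_4,\alpha_2(\alpha_1+\alpha_2))$, and
\[\begin{split}
	t(t-1)\frac{d}{dt}\log w_1&=-(q-1)(q-t)p-\alpha_2q+\tfrac14(1+2\alpha_1-2\alpha_3-4\alpha_4)t\\
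	&\quad-\tfrac14(1-2\alpha_1-4\alpha_2-2\alpha_3).
\end{split}\]
\end{thm}

\subsection{For the partition $(3,1)$}

The reduction is \eqref{Eq:SR} with $N=3$, $h=\diag(1,0,0,-1)$ and
\[
	\Lambda_1=E_{12}+E_{24}+zE_{41},\quad\Gamma=s\Lambda_1+2\Lambda_1^2,\quad\rho=\rho_1\diag(1,1,-3,1).
\]
Equations \eqref{Eq:ZC} and \eqref{Eq:Hat} hold as before.
Let $\varphi_0,\varphi_1,\varphi_{1,2},\varphi_3$ be the entries $(4,1),(1,2),(1,3),(3,4)$ of $\wh M^{(1)}$, and set
\[\begin{aligned}
	3\alpha_1&=\kappa_2-\kappa_3-3\rho_1,&3\alpha_2&=\kappa_1-2\kappa_2+\kappa_3,\\
	3\alpha_3&=1+\kappa_0-2\kappa_1+\kappa_2,&3\alpha_4&=1-2\kappa_0+\kappa_1+\kappa_3.
\end{aligned}\]
From \eqref{Eq:Hat} we get $C=[\wh W^{(-1)},\Lambda_1]$ and $\wh M^{(1)}=s\Lambda_1+2(C\Lambda_1+\Lambda_1C)$.
Thus $C$ is traceless, and its entries satisfy
\[
	C_{33}=0,\quad2C_{22}=s-\varphi_0,\quad2C_{44}=s-\varphi_1,\quad2C_{23}=\varphi_{1,2},\quad2C_{32}=\varphi_3.
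\]
The $(3,3)$ entry of the first equation of \eqref{Eq:Hat} in degree zero gives $\frac12\varphi_3\varphi_{1,2}=w_2\varphi_2-3\alpha_1$.
In degree one, \eqref{Eq:ZC} now yields
\[\begin{split}
	\varphi_0'&=3\alpha_4+\tfrac12\varphi_0(3s-\varphi_0-2\varphi_1),\qquad\varphi_{1,2}'=\varphi_2+(\tfrac12\varphi_0-s)\varphi_{1,2},\\
	\varphi_1'&=3(\alpha_1+\alpha_3)-2w_2\varphi_2+\tfrac12\varphi_1(2\varphi_0+\varphi_1-3s).
\end{split}\]
Put $X=w_2\varphi_{1,2}$ and $Y=\varphi_2/\varphi_{1,2}$.
Applying \eqref{Eq:Flow} to the block $\{2,3\}$, we find
\[
	X'=-3\alpha_1+X(2Y+\varphi_0-\tfrac12X-\tfrac32s),\quad
	Y'=\tfrac32\alpha_2+Y(X-Y-\varphi_0+\tfrac32s).
\]
The scaling $(q_1,p_1,q_2,p_2,t)=(-X,-2Y,\varphi_1,-\varphi_0,-3s)/\sqrt6$ turns these five equations into the following statement.

\begin{thm}\label{Thm:31}
With $H_{\rm IV}(q,p;a,b)=qp(p-q-t)-aq-bp$, the variables $q_i,p_i$ satisfy Hamilton's equations for
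\[
	H=H_{\rm IV}(q_1,p_1;\alpha_2,\alpha_1)+H_{\rm IV}(q_2,p_2;\alpha_4,\alpha_1+\alpha_3)+2q_1p_1p_2,
\]
and $\frac{d}{dt}\log\varphi_{1,2}=p_1+p_2-\frac23t$.
\end{thm}

\subsection{For the partition $(4,1)$}

Here $N=8$, $h=\diag(3,1,0,-1,-3)$, $g=1$ and
\[
	\Lambda_1=E_{12}+E_{24}+E_{45}+zE_{51},\quad\Gamma=2s\Lambda_1+4\Lambda_1^2,\quad\rho=\rho_1\diag(1,1,-4,1,1).
\]
Write $M_{51}=z\varphi_0$, $M_{i,i+1}=\varphi_i$ and $M_{i,i+2}=\varphi_{i,i+1}$, and set
\[\begin{split}
	&8\alpha_1=2-2\kappa_0+\kappa_1+\kappa_4,\quad8\alpha_2=2+\kappa_0-2\kappa_1+\kappa_2,\\
	&8\alpha_3=1+\kappa_1-2\kappa_2+\kappa_3,\quad8\alpha_4=\kappa_2-\kappa_3-4\rho_1,\\
	&8\alpha_5=1-\kappa_3+\kappa_4+4\rho_1,\quad\gamma=\alpha_1+\alpha_3+\alpha_5.
\end{split}\]
By \eqref{Eq:Hat},
\[
	B=\Lambda_1+\xi E_{23}+\zeta E_{34}+\diag(c_1,\ldots,c_5),
\]
where $\xi=-W^{(-1)}_{43}$, $\zeta=W^{(-1)}_{32}$, $c_3=\xi\zeta$ and $\sum c_i=0$.
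In degrees at least two, $M$ agrees with $2s\Lambda_1+4B^2$.
Hence $\varphi_{1,2}=4\xi$, $\varphi_{3,4}=4\zeta$ and
\[\begin{aligned}
	\varphi_0&=2s+4(c_5+c_1),&\varphi_1&=2s+4(c_1+c_2),\\
	\varphi_4&=2s+4(c_4+c_5),&\varphi_{2,3}&=4s-\varphi_0.
\end{aligned}\]
The leading terms of the entries $(2,3)$ and $(3,3)$ in the first equation of \eqref{Eq:Hat} are
\[
	\varphi_2-\xi\varphi_{2,3}+4W^{(-3)}_{53}=0,\quad\xi\varphi_3-4\zeta W^{(-3)}_{53}=-8\alpha_4.
\]
The equation \eqref{Eq:ZC} gives
\[\begin{split}
	&\varphi_0'=8\alpha_1+(c_5-c_1)\varphi_0,\quad\varphi_1'=8\alpha_2+(c_1-c_2)\varphi_1,\\
	&\varphi_2'=8\alpha_3\xi+(c_2-c_3)\varphi_2,\quad\varphi_{1,2}'=\varphi_2-\xi\varphi_1+(c_1-c_3)\varphi_{1,2},\\
	&\varphi_{2,3}'=8(\alpha_3+\alpha_4+\alpha_5)+\xi\varphi_3-\zeta\varphi_2+(c_2-c_4)\varphi_{2,3},\\
	&\varphi_{3,4}'=\zeta\varphi_4-\varphi_3+(c_3-c_5)\varphi_{3,4}.
\end{split}\]

Introduce
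\[
	q_1=\frac{\varphi_0}{4s},\quad p_1=\frac{s\varphi_1}{8},\quad q_2=q_1+\frac{\varphi_2}{s\varphi_{1,2}},\quad
	p_2=\frac{s\varphi_{1,2}\varphi_{3,4}}{32},\quad t=-\frac{s^2}{2}.
\]
The algebraic relations become
\[\begin{split}
	&\zeta\varphi_2=8(q_2-q_1)p_2,\quad\xi\varphi_3=8\{(1-q_2)p_2-\alpha_4\},\\
	&s(\varphi_1-\varphi_4)=8(2p_1+p_2+t),\quad c_2-c_4=c_5-c_1+\tfrac14(\varphi_1-\varphi_4).
\end{split}\]
So $\varphi_0'+\varphi_{2,3}'=4$ means $s(c_5-c_1)=2F+1$, where
\[
	F=(q_1-1)(2p_1+t)+2(q_2-1)p_2-\gamma.
\]
Consequently $sc_1=-t(q_1-\frac12)-F-\frac12$, $sc_2=2p_1+t-sc_1$ and $sc_3=2p_2$.
With $D=t\frac{d}{dt}=\frac s2\frac{d}{ds}$, the differential equations become
\[\begin{split}
	&Dq_1=\alpha_1+q_1F,\qquad D(q_2-q_1)=\alpha_3+(q_2-q_1)(F+2p_1+tq_2),\\
	&Dp_1=-\alpha_2t-p_1(F+p_1+tq_1),\\
	&Dp_2=-\alpha_4t-p_2\{F+2p_1+p_2+t(2q_2-q_1)\},\\
	&D\log\varphi_{1,2}=-t(q_2-q_1)-p_1-p_2+\tfrac12sc_1.
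\end{split}\]
Inserting $F$ gives our last result.

\begin{thm}\label{Thm:41}
With $H_{\rm V}(q,p;a,b,c)=q(q-1)p(p+t)+atq+bp-cqp$, the variables $q_i,p_i$ satisfy Hamilton's equations for
\[
	tH=H_{\rm V}(q_1,p_1;\alpha_2,\alpha_1,\gamma)+H_{\rm V}(q_2,p_2;\alpha_4,\alpha_1+\alpha_3,\gamma)+2q_1p_1(q_2-1)p_2,
\]
and $t\frac{d}{dt}\log\varphi_{1,2}=-q_1p_1-q_2p_2-tq_2+\frac34t-\frac14(1-2\gamma)$.
\end{thm}

\end{document}
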